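\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Counting monochromatic solutions: a short proof]
{Counting Monochromatic Solutions to Diagonal Equations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prendiville proved lower bounds for the number of monochromatic solutions
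to equations in which a diagonal quadratic form equals a linear form. We
give a short proof of these bounds, with the same hypotheses and exponents,
and recover the resulting criterion for partition regularity. The proof uses
no regularity lemma, transference principle or $W$-trick. Instead we pass to
a limit on a compact group and apply theorems of Fubini and Steinhaus. The
one restriction estimate that we need is deduced from Parseval's identity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Once an equation is known to have a monochromatic solution in every finite
colouring of the positive integers, one can ask how many such solutions must
lie in $[N]=\{1,\dots,N\}$. Frankl, Graham and R\"odl \cite{FGR} answered
this for linear equations, and Prendiville \cite{Pre} took up the question
for equations involving squares. The simplest of his results concerns an
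equation first shown to have monochromatic solutions by Bergelson \cite{Ber}.

\begin{theorem}[{\cite[Theorem 1.1]{Pre}}]\label{thm:bergelson}
If $N$ is large in terms of $r$, then every $r$-colouring of $[N]$ has a
colour class containing $\gg_r N^{3/2^r}$ solutions to $x-y=z^2$.
\end{theorem}

The exponent is sharp: give each interval $(N^{1/2^n},N^{1/2^{n-1}}]$ with
$1\leq n<r$ its own colour, and use the last colour on what remains.
Theorem \ref{thm:bergelson} is a case of the first of two counting theorems
for the equation
\begin{equation}\label{eq:main}
a_1x_1^2+\dots+a_sx_s^2=b_1y_1+\dots+b_ty_t ,
\end{equation}
whose coefficients are fixed non-zero integers. These two theorems are the
main results of \cite{Pre}, and our purpose is to give them a simpler proof.

\begin{theorem}[Linear counting theorem {\cite[Theorem 1.3]{Pre}}]
\label{thm:linear}
Let $s\geq1$ and suppose that $\sum_{i\in I}b_i=0$ for some non-empty
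$I\subset[t]$. If $N$ is large in terms of $r$, then every $r$-colouring of
$[N]$ has a colour class containing $\gg_r N^{(|I|+s+t-2)/2^r}$ solutions to
\eqref{eq:main}.
\end{theorem}

When $s=0$ the equation is linear, and \cite{FGR} gives the stronger bound
$\gg_rN^{t-1}$.

\begin{theorem}[Quadratic counting theorem {\cite[Theorems 1.5 and 1.7]{Pre}}]
\label{thm:quadratic}
Let $s\geq3$, $t\geq0$ and $s+t\geq5$, and suppose that $\sum_{i\in I}a_i=0$
for some non-empty $I\subset[s]$. If $N$ is large in terms of $r$, then every
$r$-colouring of $[N]$ has a colour class containing $\gg_rN^{s+t-2}$
solutions to \eqref{eq:main}.
\end{theorem}

The case $t=0$ was conjectured by Chow, Lindqvist and Prendiville \cite{CLP}.
An equation is \emph{partition regular} if every finite colouring of $\N$ has
a colour class containing infinitely many solutions. Together with work of
Moreira \cite{Mor} and of Di Nasso and Luperi Baglini \cite{DL}, the counting
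theorems give the following criterion.

\begin{theorem}[Partition regularity {\cite[Theorem 1.10]{Pre}}]
\label{thm:criterion}
Let $s,t\geq1$ and suppose that \eqref{eq:main} is not of the shape
$a(x_1^2-x_2^2)=by^2+cz$. Then \eqref{eq:main} is partition regular precisely
when some non-empty collection of the $a_i$, or of the $b_i$, sums to zero.
\end{theorem}

\subsection{Earlier approaches}

The argument of \cite{Pre} starts from a density result, proved with the
arithmetic regularity lemma. This is carried over to the squares by a
$W$-trick and a dense model theorem, in the manner of \cite{BP,CLP}, and is
then converted into a colouring result by an iteration called cleaving. The
longest part of the proof \cite[\S\S4--6]{Pre} establishes and applies four
mixed restriction estimates, each of which must be uniform in $W$.

Chapman and Chow \cite{CC} extended this scheme to intersective polynomials.
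Chow, Prendiville and Vazquez \cite{CPV} recently showed, for a different
system of equations in dense variables, that transference can be avoided.
Their view of the count as having real, $p$-adic and combinatorial factors is
the closest to ours. They realise it with a regularity lemma for polynomial
phases and two applications of the circle method, in which the dependence on
an arithmetic progression is tracked.

We never restrict the variables to a progression, so no estimate has to be
uniform in $W$. It is enough to have a weighted form of Bourgain's restriction
estimate for the squares \cite{Bou}, and we prove this directly, without major
and minor arcs. Beyond textbook measure theory and harmonic analysis
\cite{Rud}, our proof of Theorem \ref{thm:linear} quotes only van der
Waerden's theorem for three-term progressions. Theorem \ref{thm:quadratic}
also needs Weyl's inequality and the modulus of a Gauss sum. Since we argue by
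compactness, we obtain no explicit constants. We bypass the mixed restriction
estimates of \cite{Pre} and do not reprove them.

\subsection{Borrowed ideas}

From \cite{Pre} we keep the pigeonholing over scales and the choice of a
colour that is dense in a quadratic Bohr set. We also use a variant of the
spacing estimate \cite[Lemma 6.3]{Pre}, an idea credited there to Chow. Limits
of functions on finite abelian groups were developed by Szegedy \cite{Sze};
see also Tao \cite{Tao}. Proving Roth-type statements by continuity of
translation on a compact group goes back to Furstenberg \cite{Fur}. Our proof
of the restriction estimate is an instance of the high--low method of Guth,
Maldague and Wang \cite{GMW}. A similar subtraction of the diagonal is applied
to cubic Weyl sums in \cite{Cubic}.

\subsection{Organisation of this paper}

After an outline in \S\ref{sec:sketch}, we prove the restriction estimate in
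\S\ref{sec:restriction} and set up limits in \S\ref{sec:limits}.
Theorem \ref{thm:linear} follows in \S\ref{sec:linear}. We construct a
limiting model of the equation in \S\ref{sec:model} and use it to prove
Theorem \ref{thm:quadratic} in \S\ref{sec:quadratic}.
Theorem \ref{thm:criterion} is deduced in \S\ref{sec:criterion}.

\subsection{Notation}

\subsubsection*{Standard conventions}
We write $\T=\R/\Z$ and $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the
distance from $\alpha$ to $\Z$. A function is \emph{$1$-bounded} if its
modulus is at most $1$. Put $\T_M=M^{-1}\Z/\Z$. Multiplication by an integer
$c\neq0$ is at most $|c|$-to-one on $\T_M$, which we use without comment.

\subsubsection*{Asymptotic notation}
The symbols $\ll$, $O$ and $o$ have their usual meanings. All constants,
including thresholds for $N$, may depend on the equation.

\subsubsection*{Local conventions}
We set $k=s+t$ and rewrite \eqref{eq:main} as
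\begin{equation}\label{eq:uniform}
c_1x_1^{d_1}+\dots+c_kx_k^{d_k}=0,\qquad d_i\in\{1,2\}.
\end{equation}
Thus $I\subset[k]$ indexes variables of equal degree with
$\sum_{i\in I}c_i=0$, and $|I|\geq2$. Let $\sol(C)$ be the number of solutions
in $C^k$, and let $c_*=\sum_i|c_i|\geq2$.

Averages over $[N]$ are taken with the weights $\lambda(x)=(2x-1)/N^2$, which
sum to $1$:
\[
\E f=\E_xf(x)=\sum_{x\in[N]}\lambda(x)f(x),\qquad
S_df(\alpha)=\E_xf(x)e(\alpha x^d).
\]
Note that $\lambda\leq2/N$ and that $\E1_A\geq(|A|/N)^2$ for $A\subset[N]$.

Finally, $M(N)$ is the least multiple of $n!$ exceeding $c_*N^2$, where $n!$
is the largest factorial not exceeding $N$. Thus $M(N)\sim c_*N^2$, and each
fixed positive integer divides $M(N)$ once $N$ is large.

\section{A sketch of the argument}\label{sec:sketch}

\subsection{Bergelson's equation}

Suppose that a sequence of colourings violates Theorem \ref{thm:bergelson}.
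In the limit, a colour class of positive density becomes a non-zero bounded
function on a compact abelian group. By Steinhaus's theorem, its popular
differences fill a neighbourhood of $0$. A positive proportion of the squares
lie in the intersection of these neighbourhoods, so some colour contains many
$z$ whose squares are popular differences of every dense colour. For a
suitable choice of scale this colour is itself dense, which is a
contradiction.

\subsection{Equations in squares}

When the variables indexed by $I$ are squared, Steinhaus's theorem no longer
applies. The squares miss about half of the classes modulo each prime, so
their limiting distribution is singular. However, it takes infinitely many
primes to produce this singularity. We therefore write the limit space as
$\Omega'\times\Omega''$, where $\Omega''$ records residues at the primes
exceeding $w$, and we apply Fubini's theorem.

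On $\Omega'$ the squares are absolutely continuous and Steinhaus's theorem
works again. We ask it only for positivity, so the dependence on $w$ is
irrelevant. On $\Omega''$ all non-trivial Gauss sums are small, so the
equation is easy to solve.

\section{An elementary restriction estimate}\label{sec:restriction}

This section contains all the moment estimates that we need. Throughout it,
$M=M(N)$.

\begin{lemma}[Restriction for squares]\label{lem:restriction}
If $f:[N]\to\C$ is $1$-bounded, then
\[
\sum_{\gamma\in\T_M}|S_2f(\gamma)|^{9/2}\ll1 .
\]
\end{lemma}

\begin{proof}
For $0<\delta\leq1$ let $E=\{\gamma\in\T_M:|S_2f(\gamma)|\geq\delta\}$. By
dyadic summation it suffices to show that $|E|\ll\delta^{-22/5}$. Put
$H=\lceil12MN^{-2}\delta^{-2}\rceil\ll\delta^{-2}$. If $H>N$ then
$|E|\leq M\ll H^2\ll\delta^{-4}$. We may therefore assume that
$L:=HN\leq N^2$.

We smooth $|S_2f|^2$ with a Fej\'er kernel, setting
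\[
V(\gamma)=\sum_{\beta\in\T_M}|S_2f(\gamma-\beta)|^2\,
\Big|\frac1L\sum_{l\in[L]}e(l\beta)\Big|^2 .
\]
Since $M>2N^2$, orthogonality gives
\[
V(\gamma)=\frac ML\sum_{|n|<L}\Big(1-\frac{|n|}L\Big)\rho(n)e(n\gamma),
\qquad
\rho(n)=\sum_{x^2-y^2=n}\lambda(x)\lambda(y)f(x)\overline{f(y)} .
\]
As $0\leq\rho(0)\leq2/N$, the term $n=0$ is a constant $V_0\in[0,\delta^2/6]$.

Now let $0<|n|<L$. A solution to $x^2-y^2=n$ is determined by the divisor
$h=|x-y|$ of $n$, and it satisfies $x+y\leq\min\{2N,HN/h\}$. Hence
\[
\lambda(x)\lambda(y)\leq(x+y)^2N^{-4}\leq4N^{-2}(H/h)^{1/10}.
\]
Expanding the square, we find that
\[
\sum_{0<|n|<L}|\rho(n)|^2\ll\frac{H^{1/5}}{N^4}\sum_{h,h'\geq1}
\frac{L}{(hh')^{1/10}\lcm(h,h')}
\leq\frac{H^{1/5}L}{N^4}\,\zeta(\tfrac65)\zeta(\tfrac{11}{10})^2 .
\]
By Parseval's identity,
\begin{equation}\label{eq:high}
\sum_{\gamma\in\T_M}|V(\gamma)-V_0|^2\ll H^{1/5}M/L .
\end{equation}

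On the other hand, the kernel is at least $4/\pi^2>1/3$ on the set
$J=\{\beta\in\T_M:\|\beta\|\leq1/(2L)\}$, and $|J|\geq M/(2L)$. Writing
$\tau(\gamma)=|E\cap(\gamma-J)|$, we have $V\geq\delta^2\tau/3$. So
$V-V_0\geq\delta^2\tau/6$ wherever $\tau\geq1$, and therefore
$|V-V_0|^2\geq\delta^4\tau/36$ everywhere. Since
$\sum_\gamma\tau(\gamma)=|E||J|$, comparison with \eqref{eq:high} gives
$|E|\ll\delta^{-4}H^{1/5}\ll\delta^{-22/5}$.
\end{proof}

\begin{lemma}[Summability]\label{lem:summable}
Suppose that $k\geq5$ and that at least three of the $d_i$ equal $2$. Then for
all $1$-bounded $f_1,\dots,f_k:[N]\to\C$ we have
\[
\sum_{\gamma\in\T_M}\prod_{i=1}^k|S_{d_i}f_i(c_i\gamma)|^{9/10}\ll1 .
\]
\end{lemma}

\begin{proof}
Suppose that $d_i=2$ and $d_j=1$. A solution in $[N]$ to
$c_i(x^2-x'^2)=c_j(y'-y)$ has $|x-x'|\leq c_*N/x$, and $y'$ is determined by
the other variables. By orthogonality,
\begin{equation}\label{eq:spacing}
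\sum_{\gamma\in\T_M}|S_2f_i(c_i\gamma)S_1f_j(c_j\gamma)|^2
\leq M(2/N)^2\,\E_x(1+2c_*N/x)\ll1 .
\end{equation}
Let $v(\gamma)$ be the largest of the numbers $|S_{d_i}f_i(c_i\gamma)|$, and
let $u(\gamma)$ be the largest with $d_i=2$. Then $u\leq v\leq1$, and the
product of all $k$ numbers is at most $u^3v^2\leq(uv)^{5/2}$. So it suffices
to bound $\sum_\gamma(uv)^{9/4}$. The terms with $u=v$ are controlled by Lemma
\ref{lem:restriction}, and the others by \eqref{eq:spacing}.
\end{proof}

\section{Passing to a compact group}\label{sec:limits}

Both counting theorems will be proved by contradiction, starting from
counterexamples for infinitely many $N$. Fix a non-principal ultrafilter on
these values of $N$. The symbol $\lim$ and the phrase `almost all $N$' refer
to this ultrafilter.

Let $M$ be a modulus which tends to infinity with $N$. Let $\Gamma$ be the
group of sequences $\gamma=(\gamma_N)$ with $\gamma_N\in\T_M$, two sequences
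being identified if they agree for almost all $N$. Multiplication by $c\neq0$
is still at most $|c|$-to-one on $\Gamma$. In expressions depending on $N$ we
write $\gamma$ for $\gamma_N$.

\begin{lemma}[Interchange of sum and limit]\label{lem:interchange}
Let $\Phi_N:\T_M\to\C$ satisfy $\sum_\gamma|\Phi_N(\gamma)|^{9/10}\leq C$ for
almost all $N$, and put $\Phi(\gamma)=\lim\Phi_N(\gamma)$ for
$\gamma\in\Gamma$. Then
\[
\sum_{\gamma\in\Gamma}|\Phi(\gamma)|^{9/10}\leq C
\qquad\text{and}\qquad
\sum_{\gamma\in\Gamma}\Phi(\gamma)=\lim\sum_{\gamma\in\T_M}\Phi_N(\gamma).
\]
\end{lemma}

\begin{proof}
Finitely many distinct elements of $\Gamma$ are distinct for almost all $N$,
which gives the inequality. List $\T_M$ as $\gamma^1_N,\gamma^2_N,\dots$ in
decreasing order of $|\Phi_N|$, so that
$|\Phi_N(\gamma^n_N)|\leq(C/n)^{10/9}$. As this bound is summable in $n$, the
limit in the statement equals $\sum_n\Phi(\gamma^n)$. The elements
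$\gamma^n\in\Gamma$ are distinct. Any other $\gamma$ has
$|\Phi(\gamma)|\leq(C/n)^{10/9}$ for every $n$, and so contributes nothing.
\end{proof}

A subgroup $\Delta\leq\Gamma$, given the discrete topology, has a compact dual
group $G$. We write $G$ additively, give it Haar probability measure, and view
each $\gamma\in\Delta$ as a character of $G$. Measures are finite, positive
and regular. By Bochner's theorem, each positive definite function on $\Delta$
has the form $\hat\mu(\gamma)=\int\gamma\dd\mu$ for a unique measure $\mu$ on
$G$.

\begin{lemma}[Steinhaus's theorem]\label{lem:steinhaus}
Let $\mu\neq0$ be a measure on $G$ with bounded density. Then the series
\[
R_\mu(g)=\sum_{\gamma\in\Delta}\gamma(g)\prod_{i\in I}\hat\mu(c_i\gamma)
\]
converges absolutely to a continuous real function, and $R_\mu(0)>0$.
\end{lemma}

\begin{proof}
Absolute convergence, and with it continuity, holds because $\hat\mu\in\ell^2$
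and $|I|\geq2$. The terms at $\pm\gamma$ are conjugate, so $R_\mu$ is real.
Let $F$ be the density of $\mu$, and for $h\in G^I$ put
\[
\psi(h)=\int_G\prod_{i\in I}F(g+h_i)\dd g .
\]
Then $\psi\geq0$ and $\psi(0)>0$. Moreover $\psi$ is continuous, since
translation is continuous in $L^1(G)$. Hence $\psi$ has positive mean on the
closed subgroup $Z=\{h\in G^I:\sum_ic_ih_i=0\}$.

The annihilator of $Z$ consists of the characters $(c_i\gamma)_{i\in I}$ with
$\gamma\in\Delta$, and each of these arises from the same finite number
$\kappa$ of elements $\gamma$. Since $\sum_{i\in I}c_i=0$, the Fourier
coefficient of $\psi$ at such a character is
$\prod_{i\in I}\hat\mu(c_i\gamma)$. These coefficients are absolutely
summable, so by Poisson summation the mean of $\psi$ on $Z$ is
$R_\mu(0)/\kappa$.
\end{proof}

To make use of a neighbourhood of $0$ we need the following standard fact,
which we prove by Varnavides's averaging argument \cite{Var}.

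\begin{lemma}[Quadratic Bohr sets are dense]\label{lem:bohr}
Given $n$ and $\eps>0$, there exists $Q$ with the following property. For any
$N$ and any reals $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$, at least
$\lfloor N/Q\rfloor/Q$ integers $x\in[N]$ satisfy
$\|\alpha_lx^2+\beta_lx\|\leq\eps$ for all $l$.
\end{lemma}

\begin{proof}
Cut $\T$ into $\lceil3/\eps\rceil$ equal arcs. Given a positive integer
$y\leq N/Q$, colour each $z\in[Q]$ by the arcs containing the $2n$ points
$\frac12\alpha_l(yz)^2$ and $\beta_lyz$. If $Q$ is large in terms of $n$ and
$\eps$, van der Waerden's theorem gives a monochromatic progression
$z-h,z,z+h$ with $h\geq1$. Taking second and first differences shows that
$\|\alpha_l(hy)^2\|\leq2\eps/3$ and $\|\beta_lhy\|\leq\eps/3$. So $x=hy$ is as
required, and each $x$ arises from at most $Q$ values of $y$.
\end{proof}

\section{The linear counting theorem}\label{sec:linear}

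We now have all that is needed when the variables indexed by $I$ are linear.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Suppose that the theorem fails. Then along some sequence $N\to\infty$ there
are colourings $[N]=C_1\cup\dots\cup C_r$ with
\begin{equation}\label{eq:few}
\sol(C_j)=o\big(N^{(|I|+k-2)/2^r}\big)\qquad(1\leq j\leq r).
\end{equation}
For $0\leq n\leq r$ put $N_n=\lfloor N^{1/2^n}\rfloor$, and let $J_n$ be the
non-empty set of those $j$ for which $\lim|C_j\cap[N_n]|/N_n>0$. The unions
$J_0\cup\dots\cup J_n$ cannot grow at each of $r$ steps, so
$J_n\subset J_0\cup\dots\cup J_{n-1}$ for some $1\leq n\leq r$. Set $Y=N_n$.
In the rest of this proof $M=M(Y)$, and the averages $\E$ and $S_d$ are taken
over $[Y]$.

Let $j\in J_n$. Then $C_j$ has positive density in an interval of length at
least $N_{n-1}\geq Y^2$, and hence in an interval of length $Y^2$. So there
are sets $A_j\subset[Y^2]$, each contained in a translate of $C_j$, with
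$\lim|A_j|/M>0$. Put
\[
\hat A_j(\gamma)=M^{-1}\sum_{x\in A_j}e(\gamma x).
\]
The function $\lim\hat A_j$ is positive definite on $\Gamma$. So is its
analogue for $[M]\setminus A_j$, and their sum $1_{\gamma=0}$ is the transform
of Haar measure. Hence $\lim\hat A_j=\hat\mu_j$ for a measure $\mu_j\neq0$ with
density at most $1$.

By Lemma \ref{lem:steinhaus}, the function
$P_j(\gamma)=\prod_{i\in I}\hat\mu_j(c_i\gamma)$ is absolutely summable and has
positive sum. There are therefore $\eps>0$ and a finite set
$\Xi\subset\Gamma$ such that
\begin{equation}\label{eq:robust}
\sum_{\gamma\in\Gamma}P_j(\gamma)\rho(\gamma)\neq0\qquad\text{for all }j\in J_n,
\end{equation}
whenever $\rho$ is $1$-bounded and $|\rho-1|\leq\eps$ on $\Xi$.

Let $B$ be the set of $y\in[Y]$ such that
$\|\gamma y\|,\|\gamma y^2\|\leq\eps/(2\pi c_*)$ for all $\gamma\in\Xi$. By
Lemma \ref{lem:bohr} there is a colour $j$ with $\lim|B\cap C_j|/Y>0$. In
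particular $j\in J_n$. Put $f=1_{B\cap C_j}$ and
\[
\Phi_N(\gamma)=\prod_{i\in I}\hat A_j(c_i\gamma)
\prod_{i\notin I}S_{d_i}f(c_i\gamma).
\]
Two of these factors are bounded in $\ell^2(\T_M)$, by Parseval's identity.
Since $s\geq1$, another is bounded in $\ell^9(\T_M)$, by Lemma
\ref{lem:restriction}. All are $1$-bounded, so H\"older's inequality gives
$\sum_\gamma|\Phi_N(\gamma)|^{9/10}\ll1$.

The second product, divided by $(\E f)^{k-|I|}$, is an average of
$e(\gamma\sum_{i\notin I}c_iy_i^{d_i})$ over certain $y_i\in B$. Its limit is
therefore an admissible choice of $\rho$ in \eqref{eq:robust}. Since
$\lim\E f>0$, Lemma \ref{lem:interchange} shows that
$\lim\sum_\gamma\Phi_N(\gamma)\neq0$.

However, the equation is unchanged when the variables indexed by $I$ are
translated together. As $M>c_*Y^2$, orthogonality gives
\[
0\leq\sum_{\gamma\in\T_M}\Phi_N(\gamma)
\leq M^{1-|I|}(2/Y)^{k-|I|}\sol(C_j)\ll Y^{-(|I|+k-2)}\sol(C_j).
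\]
This tends to zero by \eqref{eq:few}, because $Y\gg N^{1/2^r}$. We have
reached a contradiction.
\end{proof}

\section{A limiting model of the equation}\label{sec:model}

In this section and the next, $M=M(N)$ and the equation satisfies the
hypotheses of Theorem \ref{thm:quadratic}. We construct the limiting
distribution of $(x^2,x)$, together with a measure that counts solutions.
Define
\[
K(\alpha,\beta)=\lim\E_xe(\alpha x^2+\beta x)\qquad(\alpha,\beta\in\Gamma).
\]

\begin{definition}[Model]
Let $\Delta\leq\Gamma$ be countable, with dual group $G$. Let $\Omega$ be the
compact metrisable group $G^2$, with points
$\omega=(\omega^{(2)},\omega^{(1)})$ and characters
$\chi_{\alpha,\beta}(\omega)=\alpha(\omega^{(2)})\beta(\omega^{(1)})$. Let $m$
be the probability measure on $\Omega$ with
$\int\chi_{\alpha,\beta}\dd m=K(\alpha,\beta)$ for all
$\alpha,\beta\in\Delta$. For bounded Borel functions on $\Omega$ put
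\[
S_dF(\gamma)=\int F(\omega)\gamma(\omega^{(d)})\dd m(\omega),\qquad
\Lambda(F_1,\dots,F_k)=\sum_{\gamma\in\Delta}\prod_{i=1}^kS_{d_i}F_i(c_i\gamma).
\]
\end{definition}

Under $m$, the joint distribution of finitely many characters
$\chi_{\alpha,\beta}$ is the weak limit of that of the phases
$e(\alpha x^2+\beta x)$, since the Fourier coefficients converge. Lemma
\ref{lem:bohr} therefore shows that
\begin{equation}\label{eq:origin}
m(U)>0\quad\text{for every open neighbourhood $U$ of $0$.}
\end{equation}

\begin{lemma}[Solution measure]\label{lem:measure}
For $1$-bounded Borel functions $F_1,\dots,F_k$ on $\Omega$ we have
\begin{equation}\label{eq:limitsum}
\sum_{\gamma\in\Delta}\prod_{i=1}^k|S_{d_i}F_i(c_i\gamma)|^{9/10}\ll1,
\end{equation}
uniformly in $\Delta$. Moreover, there is a measure $\sigma$ on $\Omega^k$
such that, for all such functions,
\begin{equation}\label{eq:sigma}
\Lambda(F_1,\dots,F_k)=\int F_1(\omega_1)\cdots F_k(\omega_k)\dd\sigma .
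\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be a $1$-bounded trigonometric polynomial on $\Omega$. Replacing each
$\chi_{\alpha,\beta}$ by $e(\alpha x^2+\beta x)$ gives functions $f_N$ on
$[N]$ with $\lim S_df_N=S_dF$. Any sequence $x_N\in[N]$ defines a point
$\omega$ through $\gamma(\omega^{(d)})=\lim e(\gamma x_N^d)$, and then
$\lim f_N(x_N)=F(\omega)$. Hence $\max|f_N|\leq2$ for almost all $N$. Lemmas
\ref{lem:summable} and \ref{lem:interchange} now give \eqref{eq:limitsum} for
$1$-bounded trigonometric polynomials. Every $1$-bounded Borel function is a
limit of these in $L^1(m)$, so the general case follows from Fatou's lemma.

Take finite sets $E_n\subset\Delta$ such that
$|E_n\cap(E_n+\gamma)|/|E_n|\to1$ for every $\gamma\in\Delta$. Let $\sigma_n$
be the measure whose density with respect to $m^k$ is
\[
\frac1{|E_n|}\Big|\sum_{\gamma\in E_n}
\gamma\big(c_1\omega_1^{(d_1)}+\dots+c_k\omega_k^{(d_k)}\big)\Big|^2 .
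\]
Expanding the square and using \eqref{eq:limitsum}, we see that
$\int\prod_iF_i(\omega_i)\dd\sigma_n\to\Lambda(F_1,\dots,F_k)$. In particular
the $\sigma_n$ have bounded mass, and any weak limit point $\sigma$ satisfies
\eqref{eq:sigma} for continuous $F_i$.

By \eqref{eq:limitsum} we have
$\Lambda(F_1,\dots,F_k)\ll\|F_i\|_{L^1(m)}^{1/10}$ for each $i$. So both sides
of \eqref{eq:sigma} respect bounded pointwise limits in each $F_i$. The
identity therefore extends to Borel functions, one variable at a time.
\end{proof}

By the choice of $M$, we may regard $\Q/\Z$ as a subgroup of $\Gamma$. To
split it off we use Weyl's inequality in the following form
\cite[Proposition 4.3]{GT}. For each $\delta>0$ there exists $Q$ such that if
$|\sum_{x\in[X]}e(\alpha x^2+\beta x)|\geq\delta X$, then some $q\in[Q]$
satisfies $\|q\alpha\|\leq Q/X^2$ and $\|q\beta\|\leq Q/X$.

\begin{lemma}[Splitting off the rationals]\label{lem:split}
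There is a subgroup $\Gamma_0$ containing $1/M$ such that
$\Gamma=\Gamma_0\oplus\Q/\Z$ and the following holds. If
$\alpha,\beta\in\Gamma_0$, and $a,b\in\Q/\Z$ have common denominator $q$, then
\begin{equation}\label{eq:split}
K(\alpha+a,\beta+b)=K(\alpha,\beta)\cdot\frac1q\sum_{x=1}^qe(ax^2+bx).
\end{equation}
Furthermore, $K(\alpha,\beta)=0$ unless $\alpha$ is an integer multiple of
$1/M$ in $\Gamma$.
\end{lemma}

\begin{proof}
A $\Q$-linear projection $\R\to\Q$ induces a projection $\pi:\T\to\Q/\Z$. Let
$\Gamma_0$ be the kernel of the projection $\gamma\mapsto\pi(\lim\gamma_N)$.

Suppose that $K(\alpha+a,\beta+b)\neq0$. By partial summation, for almost all
$N$ the corresponding unweighted sum over some $[X]\subset[N]$ has modulus
$\gg N$. Weyl's inequality then places $\alpha$ within $O(N^{-2})$, and $\beta$
within $O(N^{-1})$, of fractions with bounded denominators. These fractions
are constant for almost all $N$, and they vanish because
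$\alpha,\beta\in\Gamma_0$. Thus, with constants independent of $N$,
\begin{equation}\label{eq:small}
\|\alpha\|\ll N^{-2}\quad\text{and}\quad\|\beta\|\ll N^{-1}
\qquad\text{for almost all }N.
\end{equation}
This proves the last assertion. It also shows that both sides of
\eqref{eq:split} vanish unless \eqref{eq:small} holds. If it does hold, then
$\lambda(x)e(\alpha x^2+\beta x)$ has size $O(N^{-1})$ and changes by
$O(N^{-2})$ when $x$ increases by $1$. Cutting $[N]$ into blocks of length $q$
then gives \eqref{eq:split}.
\end{proof}

\section{The quadratic counting theorem}\label{sec:quadratic}

We now separate the small primes from the large ones, treat each in turn, and
deduce Theorem \ref{thm:quadratic}.

Let $\Delta=\Delta_0\oplus\Q/\Z$, where $\Delta_0\leq\Gamma_0$ is countable and
contains $1/M$. Given $w\geq c_*$, call a fraction \emph{smooth} if its
denominator has no prime factor exceeding $w$, and \emph{rough} if all prime
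factors of its denominator exceed $w$. Let $\Delta'$ be generated by
$\Delta_0$ and the smooth fractions, and let $\Delta''$ be the group of rough
fractions. Then $\Delta=\Delta'\oplus\Delta''$. We mark the objects of
\S\ref{sec:model} attached to $\Delta'$ and $\Delta''$ with one and two dashes
respectively. We have
\[
\Omega=\Omega'\times\Omega'',\qquad m=m'\times m'',\qquad
\sigma=\sigma'\times\sigma''.
\]
Indeed, $K$ factorises by \eqref{eq:split} and the Chinese remainder theorem,
which gives the identity for $m$. It follows that $\Lambda$ factorises when
the $F_i$ are characters, so $\sigma$ and $\sigma'\times\sigma''$ have the same
Fourier coefficients. We write points of $\Omega$ as $(u,v)$, with
$u\in\Omega'$ and $v\in\Omega''$.

\begin{definition}
A Borel function $F:\Omega'\to[0,1]$ \emph{reaches the origin} if
$\int_UF\dd m'>0$ for every open neighbourhood $U$ of $0$.
\end{definition}

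\begin{lemma}[Small primes]\label{lem:small}
Let $F_1,\dots,F_k:\Omega'\to[0,1]$ be Borel. Suppose that
$\int\prod_{i\in I}F_i\dd m'>0$, and that $F_i$ reaches the origin for each
$i\notin I$. Then $\Lambda'(F_1,\dots,F_k)>0$.
\end{lemma}

\begin{proof}
Let $\nu$ be the image of $m'$ under $u\mapsto u^{(2)}$. We first show that
$\nu$ is absolutely continuous on $G'$. By Lemma \ref{lem:split}, its
transform $K(\cdot,0)$ vanishes off the group $\Sigma$ of elements $h/M+a$
with $h\in\Z$ and $a$ smooth. If $a$ has denominator $q$, then
\[
\hat\nu(h/M+a)=\int_0^1e(h\xi/c_*)\dd\xi\cdot\frac1q\sum_{x=1}^qe(ax^2).
\]
The dual of $\Sigma$ is $\T\times\prod_{p\leq w}\Z_p$. The right-hand side is
the transform of the distribution of $(\xi/c_*,z^2)$ on this group, where
$\xi\in[0,1]$ and $z\in\prod_{p\leq w}\Z_p$ are uniform and independent. This
distribution is absolutely continuous, because there are finitely many primes
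and squaring is locally a similarity on $\Z_p\setminus\{0\}$. Composing its
density with the quotient map $G'\to\hat\Sigma$ gives a function $D$ with the
same Fourier coefficients as $\nu$. So $D$ is a density for $\nu$.

For large $T$, the function $F(u)=1_{D(u^{(2)})\leq T}\prod_{i\in I}F_i(u)$
has positive integral. The image $\mu$ of $F\dd m'$ under $u\mapsto u^{(2)}$
is then non-zero, with density at most $T$. Let $U$ be an open neighbourhood
of $0$ in $\Omega'$. By \eqref{eq:sigma}, we do not increase $\Lambda'$ if we
replace $F_i$ by $F$ for $i\in I$, and by $F_i1_U$ for $i\notin I$. Hence
\[
\Lambda'(F_1,\dots,F_k)\geq
\int_{U^{k-|I|}}R_\mu\Big(\sum_{i\notin I}c_iu_i^{(d_i)}\Big)
\prod_{i\notin I}F_i(u_i)\dd m'(u_i),
\]
where the right-hand side means $R_\mu(0)$ if $I=[k]$. By Lemma
\ref{lem:steinhaus}, this is positive once $U$ is small enough.
\end{proof}

\begin{lemma}[Large primes]\label{lem:large}
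Let $F_1,\dots,F_k:\Omega''\to[0,1]$ be Borel, with means $\bar F_i$, and let
$l\in I$. Then, uniformly in $w$,
\[
\Lambda''(F_1,\dots,F_k)=\bar F_1\cdots\bar F_k
+O\Big(\big(\|F_l-\bar F_l\|_{L^1(m'')}+w^{-1/2}\big)^{1/10}\Big).
\]
\end{lemma}

\begin{proof}
The main term comes from $\gamma=0$. For any other $\gamma\in\Delta''$, the
reduced denominator $q$ of $c_l\gamma$ is odd and exceeds $w$. The normalised
Gauss sum $K(c_l\gamma,0)$ has modulus $q^{-1/2}$, so
\[
|S_2F_l(c_l\gamma)|\leq\|F_l-\bar F_l\|_{L^1(m'')}+w^{-1/2}.
\]
This bounds each term of $\Lambda''$ with $\gamma\neq0$, and the result
follows from \eqref{eq:limitsum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Suppose that the theorem fails. Then along some sequence $N\to\infty$ there
are partitions $[N]=C_1\cup\dots\cup C_r$ with $\sol(C_j)=o(N^{k-2})$ for all
$j$. By orthogonality,
\[
0\leq\sum_{\gamma\in\T_M}\prod_iS_{d_i}1_{C_j}(c_i\gamma)
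\leq M(2/N)^k\sol(C_j)\to0 .
\]
By Lemmas \ref{lem:summable} and \ref{lem:interchange}, each function
$\Phi_j(\gamma)=\lim\prod_iS_{d_i}1_{C_j}(c_i\gamma)$ has countable support in
$\Gamma$ and sums to zero. Choose $\Delta_0$ so that $\Delta$ contains these
$r$ supports.

The functions $\lim\E_x1_{C_j}(x)e(\alpha x^2+\beta x)$ are positive definite
on $\Delta^2$, and they add up to $K$. By the theorems of Bochner and
Radon--Nikodym, they are the transforms of measures $\phi_j\dd m$. We may take
the $\phi_j:\Omega\to[0,1]$ to be Borel, with $\sum_j\phi_j=1$ everywhere.
Then
\begin{equation}\label{eq:zero}
\Lambda(\phi_j,\dots,\phi_j)=\sum_{\gamma\in\Delta}\Phi_j(\gamma)=0
\qquad(1\leq j\leq r).
\end{equation}
Let $\delta$ be the least non-zero value of $\int\phi_j\dd m$. It does not
depend on $w$.

Put $\bar\phi_j(u)=\int\phi_j(u,v)\dd m''(v)$ and
$\eta(w)=\max_j\|\phi_j-\bar\phi_j\|_{L^1(m)}$. Trigonometric polynomials are
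dense in $L^1(m)$, and each of them depends on $u$ alone once $w$ is large.
Hence $\eta(w)\to0$ as $w\to\infty$.

We now colour $\Omega''$. Let $B_j$ be the set of $v$ for which
$\phi_j(\cdot,v)$ reaches the origin. It is Borel, since countably many
neighbourhoods suffice in the definition. The $B_j$ cover $\Omega''$, by
\eqref{eq:origin} for $m'$ and the identity $\sum_j\phi_j=1$. Fix $j$ with
$m''(B_j)\geq1/r$. Then $\int\phi_j\dd m$ is positive, and so is at least
$\delta$. Define
\[
\Psi(v_1,\dots,v_k)=\int\prod_{i\in I}\phi_j(u,v_i)\dd m'(u)\cdot
\prod_{i\notin I}1_{B_j}(v_i).
\]
For each $u$, apply Lemma \ref{lem:large} with $F_i=\phi_j(u,\cdot)$ for
$i\in I$ and $F_i=1_{B_j}$ for $i\notin I$. Integrating over $u$ and using
Jensen's inequality, we obtain
\[
\int\Psi\dd\sigma''\geq\delta^{|I|}r^{|I|-k}
-O\big((\eta(w)+w^{-1/2})^{1/10}\big).
\]
The right-hand side does not depend on $j$, and we fix $w$ so large that it is
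positive.

Thus $\Psi>0$ on a set of positive $\sigma''$-measure. At each point of this
set, the functions $\phi_j(\cdot,v_1),\dots,\phi_j(\cdot,v_k)$ satisfy the
hypotheses of Lemma \ref{lem:small}. By Fubini's theorem,
\[
\Lambda(\phi_j,\dots,\phi_j)
=\int\Lambda'\big(\phi_j(\cdot,v_1),\dots,\phi_j(\cdot,v_k)\big)\dd\sigma''>0 .
\]
This contradicts \eqref{eq:zero}.
\end{proof}

\section{The criterion for partition regularity}\label{sec:criterion}

For completeness we deduce Theorem \ref{thm:criterion}. Nothing in this
section is new: it is a special case of the Moreira--Lindqvist argument in
\cite[\S9]{Pre}. We use Moreira's theorem \cite[Theorem 1.4]{Mor} that every
finite colouring of $\N$ has a colour class containing $\{u,u+v,u-v,uv\}$ for
infinitely many $(u,v)\in\N^2$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The necessity of the condition is due to Di Nasso and Luperi Baglini
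\cite[Theorem 3.10]{DL}. For sufficiency, Theorem \ref{thm:linear} applies if
some of the $b_i$ sum to zero. So assume that $b:=\sum_ib_i\neq0$ and that
some of the $a_i$ sum to zero. Theorem \ref{thm:quadratic} applies unless
$s=2$ or $(s,t)=(3,1)$. In both of these cases $a_1+\dots+a_s=0$, since the
shape $a(x_1^2-x_2^2)=by^2+cz$ is excluded. Taking $x_2=\dots=x_s$ and all the
$y_i$ equal, and swapping $x_1$ with $x_2$ if necessary, it remains to solve
\[
|a_1|(x_1^2-x_2^2)=|b|y .
\]

Put $q=4|a_1|$ and $\theta=|b|/q$. Recolour each $n\in\N$ by its residue
modulo $q$ and, when $q\mid n$, also by the original colour of $\theta n$. If
$\{u,u+v,u-v,uv\}$ is monochromatic in the new colouring, then $q$ divides
$v$, hence $uv$, and hence all four numbers. So $x_1=\theta(u+v)$,
$x_2=\theta(u-v)$ and $y=\theta uv$ form a solution which is monochromatic in
the original colouring. Moreira's theorem supplies infinitely many of these in
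one colour.
\end{proof}

\end{document}
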